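\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\Sx}{S^{\mathrm{x}}}
\newcommand{\Sz}{S^{\mathrm{z}}}
\newcommand{\Ltwo}{\mathrm{L}^{2}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\ceq}{\coloneqq}
\DeclareMathOperator{\Tr}{Tr}

\title{The weak-disorder free energy of the quantum
Sherrington--Kirkpatrick model from H\"older's inequality}
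\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of \textsc{Leschke}, \textsc{Rothlauf},
\textsc{Ruder}, and \textsc{Spitzer} on the \textsc{Sherrington--Kirkpatrick}
model in a transverse field of any strength. If the disorder strength $\vv$ is
below the temperature $1/\beta$, then the free energy of $N$ spins converges,
almost surely and in the mean, to the limit of the annealed free energy, and
the spin-glass order parameter vanishes. The key step compares the logarithm
of the partition function, a convex function of the couplings, at three points
on a random line. \textsc{H\"older}'s inequality then bounds a negative moment
of the normalized partition function uniformly in $N$. No concentration of
measure, interpolation, or stochastic calculus enters. The existence of the
annealed limit and its variational formula follow together from an induction
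on $N$, without large-deviation theory.
\end{abstract}

\tableofcontents

\section{Introduction and definition of the model}\label{sec:intro}

In the \textsc{Sherrington--Kirkpatrick (SK)} model of a spin glass
\cite{SK}, all pairs of \textsc{Ising} spins interact through independent
\textsc{Gauss}ian couplings. Its free energy is hard to compute at low
temperatures. At high temperatures and without a field, however, one may
average the partition function instead of its logarithm, as \textsc{Aizenman},
\textsc{Lebowitz}, and \textsc{Ruelle} proved in \cite{ALR}. A quantum version
of the model, due to \textsc{Ishii} and \textsc{Yamamoto} \cite{IY}, adds a
magnetic field perpendicular to the coupled spin component. For $N\geq2$ spins
its \textsc{Hamilton}ian on $(\mathbb{C}^2)^{\otimes N}$ is
\begin{equation}\label{H}
\boxed{\,H_N\ceq-\bb\sum_{i=1}^N\Sx_i
 -\frac{\vv}{\sqrt N}\sum_{1\leq i<j\leq N}g_{ij}\Sz_i\Sz_j\,}
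\end{equation}
Here $\Sx_i$ and $\Sz_i$ are the \textsc{Pauli} matrices acting on the $i$-th
factor, $\bb\geq0$ is the field strength, and $\vv>0$ is the disorder
strength. The couplings form a standard \textsc{Gauss}ian vector
$g=(g_{ij})_{i<j}$ in $\R^d$, where $d\ceq N(N-1)/2$. How the vectors for
different $N$ are realized on one probability space will not matter.

At reciprocal temperature $\beta>0$, the partition function, the free energy,
and the annealed free energy are
\begin{equation}
Z_N\ceq\Tr\e^{-\beta H_N},\qquad
f_N\ceq-\frac{\ln Z_N}{N\beta},\qquad
f_N^\ann\ceq-\frac{\ln\EE[Z_N]}{N\beta}.
\end{equation}
The mean $\EE[f_N]$ is the quenched free energy. We write
$\langle\,\cdot\,\rangle\ceq\Tr(\e^{-\beta H_N}\,\cdot\,)/Z_N$ for the
\textsc{Gibbs} expectation and put $\lambda\ceq\beta^2\vv^2/4$.

The main theorem of \textsc{Leschke}, \textsc{Rothlauf}, \textsc{Ruder}, and
\textsc{Spitzer} \cite[Sec.\,6]{LRRS}, together with its two corollaries,
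states that for $\beta\vv<1$ and every $\bb$
\begin{equation}\label{main}
\lim_{N\to\infty}\EE[f_N]=f^\ann_\infty,\qquad
\lim_{N\to\infty}f_N=f^\ann_\infty\quad\text{almost surely},\qquad
\lim_{N\to\infty}\EE\big[\langle\Sz_1\Sz_2\rangle^2\big]=0 .
\end{equation}
The limit $f^\ann_\infty\ceq\lim_{N\to\infty}f_N^\ann$ exists for all
$\lambda>0$ and is given by two dual variational formulas
\cite[Secs.\,3,\,4]{LRRS}. We prove these statements from scratch in
Theorem~\ref{thm:ann}, Theorem~\ref{thm:main}, and
Corollary~\ref{cor:order}, with explicit error bounds. In particular, the
quenched and annealed free energies differ by $O(1/N)$, where the argument of
\cite{LRRS} gives $O(N^{-1/2})$. We do not revisit the further analysis of the
variational problem in \cite{LRRS}, such as its expansion for small $\lambda$.

The difficulty in \eqref{main} is to show that $Z_N$ is rarely much smaller
than its mean. We know of three earlier methods for turning a two-replica
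estimate into such a lower bound. The first, used in \cite{LRRS} and modelled
on \textsc{Talagrand} \cite[Ch.\,11]{T}, combines the
\textsc{Paley--Zygmund} inequality with \textsc{Gauss}ian concentration of
measure. The second, applied by \textsc{Guerra} and \textsc{Toninelli}
\cite{GT} to the classical model, derives a differential inequality for two
coupled replicas. The third is the most direct and the closest to ours. It
rests on a convexity theorem of \textsc{Chen} \cite{Ch}, which is proved with
the \textsc{Bou\'e--Dupuis} stochastic-control formula, and it bounds negative
moments by the second moment. See \cite[Prop.\,2.4]{CNZ} and \cite{LX} for
directed polymers, and \cite{Sch} for a related variance bound in the
classical SK model. Our Lemma~\ref{lem:neg} replaces these tools by the
convexity inequality for the three points $g$, $g+y$, and $g+sy$, where $y$ is
a random vector independent of $g$. The path representation and the
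two-replica estimate to which we apply it are essentially those of
\cite{LRRS}.

More is known about the model \eqref{H} beyond weak disorder.
\textsc{Crawford} \cite{Cr} proved that the quenched free energy always has a
limit. \textsc{Parisi}-type formulas for it are due to \textsc{Adhikari} and
\textsc{Brennecke} \cite{AB} and to \textsc{Manai} and \textsc{Warzel}
\cite{MW1}. Spin-glass order is present at low temperature in a weak field
\cite{LMRW} and absent in a strong field \cite{MW2}. None of these results is
used below.

\section{The partition function and its disorder average}\label{sec:paths}

Let $\pi$ be the law of a random path $[0,1]\to\{-1,1\}$ which starts from a
fair random sign and changes sign at the points of an independent
\textsc{Poisson} process of rate $\beta\bb$, conditioned to have an even
number of points in $[0,1]$. This law is invariant under reversing the sign of
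the whole path. To $N$ paths $\omega=(\omega_1,\dots,\omega_N)$ we assign the
bounded vector $x(\omega)\in\R^d$ with components
\begin{equation}
x_{ij}(\omega)\ceq\frac{\beta\vv}{\sqrt N}\int_0^1\omega_i(t)\,\omega_j(t)\,\dd t
\qquad(i<j).
\end{equation}
The well-known \textsc{Poisson--Feynman--Kac} formula, derived in
Appendix~\ref{app}, reads
\begin{equation}\label{pfk}
Z_N=\big(2\cosh(\beta\bb)\big)^N\int\pi^{\otimes N}(\dd\omega)\,
\e^{g\cdot x(\omega)} .
\end{equation}
Since $2\sum_{i<j}\tau_i\tau_j=(\sum_i\tau_i)^2-N$ for signs $\tau_i$, any two
configurations $\omega,\omega'$ satisfy
\begin{equation}\label{overlap}
x(\omega)\cdot x(\omega')=\frac{2\lambda}{N}\int_0^1\!\!\int_0^1
\Big(\sum_{i=1}^N\omega_i(t)\,\omega_i'(t')\Big)^2\dd t\,\dd t'-2\lambda .
\end{equation}
The \textsc{Gauss}ian average of \eqref{pfk} is
\begin{equation}\label{mean}
\EE[Z_N]=\big(2\cosh(\beta\bb)\big)^N\int\pi^{\otimes N}(\dd\omega)\,
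\e^{|x(\omega)|^2/2}.
\end{equation}
Let $\nu_N$ be the probability measure proportional to
$\e^{|x(\omega)|^2/2}\pi^{\otimes N}(\dd\omega)$. Dividing \eqref{pfk} by
\eqref{mean} gives the normalized partition function
\begin{equation}\label{W}
W_N\ceq\frac{Z_N}{\EE[Z_N]}=\e^{-N\beta(f_N-f_N^\ann)}
=\int\nu_N(\dd\omega)\,\e^{g\cdot x(\omega)-|x(\omega)|^2/2}.
\end{equation}

\section{The macroscopic annealed free energy and its variational formulas}

Let $\Ltwo$ be the real \textsc{Hilbert} space $\Ltwo([0,1]^2)$ with scalar
product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Under $\pi^{\otimes N}$ the
functions $\eta_i(t,t')\ceq\omega_i(t)\omega_i(t')$ are independent and
identically distributed unit vectors in $\Ltwo$. For $\psi\in\Ltwo$ we define
\begin{equation}
\Lambda(\psi)\ceq\ln\int\pi(\dd\omega_1)\,\e^{(\psi,\eta_1)},\qquad
I\ceq\inf_{\psi\in\Ltwo}\Big(\frac{\|\psi\|^2}{4\lambda}-\Lambda(\psi)\Big).
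\end{equation}
We have $-\lambda\leq I\leq0$, because $\Lambda(\psi)\leq\|\psi\|$ and
$\Lambda(0)=0$.

\begin{theorem}[The macroscopic annealed free energy]\label{thm:ann}
For all $\lambda>0$, $\bb\geq0$, and $N\geq2$,
\begin{equation}\label{annbounds}
I-\frac{\lambda\ln N}{N}\leq\beta f_N^\ann+\ln\big(2\cosh(\beta\bb)\big)
\leq I+\frac{\lambda}{N}.
\end{equation}
Hence the limit $f_\infty^\ann$ exists, and
$\beta f_\infty^\ann=I-\ln\big(2\cosh(\beta\bb)\big)$.
\end{theorem}

\begin{proof}
Put $X_k\ceq\eta_1+\dots+\eta_k$ and
$A_k\ceq\int\pi^{\otimes k}(\dd\omega)\exp(\lambda\|X_k\|^2/k)$.
By \eqref{mean} and \eqref{overlap} with $\omega'=\omega$, the middle term of
\eqref{annbounds} equals $(\lambda-\ln A_N)/N$.

For every $\psi\in\Ltwo$, completing the square gives
$\lambda\|X_N\|^2/N\geq(\psi,X_N)-N\|\psi\|^2/(4\lambda)$. By independence and
optimization over $\psi$ we get $\ln A_N\geq-NI$, which is the upper bound.

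For the lower bound let $k\geq2$ and $\psi_k\ceq2\lambda X_{k-1}/k$. Since
$\|\eta_k\|=1$ and $\frac1k\leq\frac1{k-1}-\frac1{k^2}$,
\[
\frac{\lambda\|X_k\|^2}{k}
=\frac{\lambda\|X_{k-1}\|^2}{k}+(\psi_k,\eta_k)+\frac\lambda k
\leq\frac{\lambda\|X_{k-1}\|^2}{k-1}
+\Big[(\psi_k,\eta_k)-\frac{\|\psi_k\|^2}{4\lambda}\Big]+\frac\lambda k .
\]
The function $\psi_k$ does not depend on $\omega_k$. So the exponential of the
square bracket has $\omega_k$-integral at most $\e^{-I}$, and
$A_k\leq A_{k-1}\e^{-I+\lambda/k}$. Starting from
$A_1=\e^\lambda\leq\e^{\lambda-I}$ we obtain
$\ln A_N\leq-NI+\lambda+\lambda\ln N$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The second variational formula of \cite{LRRS} is the dual of the first.
As $\Lambda$ is convex and continuous, it is the \textsc{Legendre} transform
of $\Lambda^*(\varphi)\ceq\sup_\psi\big((\psi,\varphi)-\Lambda(\psi)\big)$.
Interchanging two infima gives
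\[
I=\inf_{\varphi}\inf_{\psi}\Big(\frac{\|\psi\|^2}{4\lambda}-(\psi,\varphi)
+\Lambda^*(\varphi)\Big)
=\inf_{\varphi\in\Ltwo}\big(\Lambda^*(\varphi)-\lambda\|\varphi\|^2\big).
\]
\item The argument for the upper bound in \eqref{annbounds} appears in
\cite[Sec.\,4]{LRRS}. There the matching lower bound comes from a
large-deviation principle in $\Ltwo$ and \textsc{Varadhan}'s lemma, and the
existence of the limit from sub-additivity. The induction replacing both is
an adaptation of the logarithmic regret bound for predicting a sequence by its
running mean, see \cite[Ch.\,3]{CL}.
\end{enumerate}
\end{remark}

\section{The macroscopic free energy and the order parameter for weak disorder}

We begin with the key lemma, which concerns an arbitrary function of the form
\eqref{W}.

\begin{lemma}[A negative moment from three points on a line]\label{lem:neg}
Let $g,x,y$ be independent random vectors in $\R^d$, where $g$ is standard
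\textsc{Gauss}ian and $x,y$ are bounded with the same law. Define
$W(h)\ceq\EE\big[\e^{h\cdot x-|x|^2/2}\big]$ for $h\in\R^d$, and
$M(s)\ceq\EE[\e^{s\,x\cdot y}]$. Then, for every $s>1$,
\begin{equation}\label{neg}
\EE\Big[W(g)^{-\frac{s-1}{s+1}}\Big]\leq M(s)^{\frac1{s+1}} .
\end{equation}
\end{lemma}

\begin{proof}
Given $y$, the vector $g+y$ has the density $h\mapsto\e^{h\cdot y-|y|^2/2}$
with respect to the law of $g$. Its unconditional density is therefore $W$.
This gives the first of the identities
\begin{equation}\label{two}
\EE\big[W(g+y)^{-1}\big]=1,\qquad \EE\big[W(g+sy)\big]=M(s).
\end{equation}
The second follows by integrating over $g$ in
$\EE[\e^{g\cdot x-|x|^2/2+s\,x\cdot y}]$. The function $\ln W$ is convex by
\textsc{H\"older}'s inequality, and $g+y=\frac{s-1}{s}\,g+\frac1s(g+sy)$.
Hence $W(g+y)^s\leq W(g)^{s-1}W(g+sy)$, that is,
\[
W(g)^{-\frac{s-1}{s+1}}\leq
\big(W(g+y)^{-1}\big)^{\frac{s}{s+1}}\,W(g+sy)^{\frac1{s+1}} .
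\]
Take expectations and apply \textsc{H\"older}'s inequality and \eqref{two}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The idea is easiest to see for the convex function
$\phi(r)\ceq\EE[\ln W(g+ry)]$. By \eqref{two} and \textsc{Jensen}'s inequality
we have $\phi(1)\geq0$ and $\phi(s)\leq\ln M(s)$. Extrapolating back to $r=0$
gives $\EE[\ln W(g)]\geq-\ln M(s)/(s-1)$. Thus an annealed \emph{upper} bound
at $r=s$ yields a quenched \emph{lower} bound at $r=0$.
\item The description of the law of $g+y$ is standard. It is the planted
model, or the \textsc{Nishimori} line \cite{N}, and the randomized shift of
\cite{Sh}. Using convexity along a rescaled shift is also the mechanism in
\textsc{Chen}'s proof \cite{Ch}, where the shift is the integral of an adapted
control process. Our shift is independent of $g$. The price is that we need
$M(s)$ for some $s>1$ instead of the second moment $M(1)$. This costs nothing
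here, because $\beta\vv<1$ is an open condition.
\end{enumerate}
\end{remark}

From now on $x\ceq x(\omega)$ and $y\ceq x(\omega')$, where $\omega,\omega'$
have law $\nu_N$ and $g,\omega,\omega'$ are independent. Then $W(g)=W_N$ by
\eqref{W}, and we write $M_N$ for $M$. The next computation is the usual one
for the SK model, in the form given to it in \cite[Sec.\,6]{LRRS}.

\begin{lemma}[The two-replica estimate]\label{lem:M}
If $0\leq4\lambda s<1$, then $M_N(s)\leq(1-4\lambda s)^{-1/2}$.
\end{lemma}

\begin{proof}
Reversing the sign of one path $\omega_i$ preserves $\pi^{\otimes N}$ and
$|x(\omega)|$, and hence $\nu_N$. So, for fixed $t$ and $t'$, the products
$\omega_i(t)\omega_i'(t')$ have the law of $N$ independent fair signs
$\tau_i$. We insert \eqref{overlap}, drop the term $-2\lambda$, and apply
\textsc{Jensen}'s inequality to the time integrals. With a standard
\textsc{Gauss}ian variable $\gamma$ this gives
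\[
M_N(s)\leq\EE\Big[\e^{\frac{2\lambda s}{N}(\sum_i\tau_i)^2}\Big]
=\EE\Big[\cosh^N\!\big(\gamma\sqrt{4\lambda s/N}\,\big)\Big]
\leq\EE\big[\e^{2\lambda s\gamma^2}\big]=(1-4\lambda s)^{-1/2},
\]
where we used $\EE[\e^{a\gamma}]=\e^{a^2/2}$ and $\cosh a\leq\e^{a^2/2}$.
\end{proof}

For $\beta\vv<1$ we now fix the following constants, which depend neither on
$N$ nor on $\bb$:
\begin{equation}
s\ceq\frac1{\beta\vv}>1,\qquad\theta\ceq\frac{s-1}{s+1},\qquad
K\ceq\frac1{\sqrt{1-\beta\vv}},\qquad C\ceq\frac{\ln K}{s-1}.
\end{equation}
Since $4\lambda s=\beta\vv$, Lemma~\ref{lem:M} gives $M_N(s)\leq K$.

\begin{theorem}[The macroscopic free energy for weak disorder]\label{thm:main}
Let $\beta\vv<1$ and $\bb\geq0$. Then, for all $N\geq2$ and $u\geq0$,
\begin{equation}\label{quant}
0\leq\EE[f_N]-f_N^\ann\leq\frac{C}{N\beta},\qquad
\PP\big\{N\beta\,|f_N-f_N^\ann|\geq u\big\}\leq2K\e^{-\theta u}.
\end{equation}
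Consequently $\EE[f_N]\to f_\infty^\ann$, and $f_N\to f_\infty^\ann$ almost
surely, as $N\to\infty$.
\end{theorem}

\begin{proof}
Recall that $N\beta(f_N-f_N^\ann)=-\ln W_N$. By \eqref{W} and
Lemma~\ref{lem:neg},
\[
\EE[W_N]=1,\qquad\EE\big[W_N^{-\theta}\big]\leq K^{1/(s+1)}=\e^{\theta C}.
\]
\textsc{Jensen}'s inequality turns these two relations into
$0\leq-\EE[\ln W_N]\leq C$. \textsc{Markov}'s inequality turns them into
$\PP\{|\ln W_N|\geq u\}\leq\e^{-u}+K\e^{-\theta u}$. This proves
\eqref{quant}. For $u=(2/\theta)\ln N$ the probabilities are summable in $N$,
so $|\ln W_N|=O(\ln N)$ almost surely by the \textsc{Borel--Cantelli} lemma.
Both limits now follow from Theorem~\ref{thm:ann}.
\end{proof}

It remains to consider the spin-glass order parameter
\[
q_N\ceq\frac1d\sum_{1\leq i<j\leq N}\langle\Sz_i\Sz_j\rangle^2 .
\]
Here we follow \cite{GT,LRRS} and couple two replicas.

\begin{corollary}[No spin-glass order for weak disorder]\label{cor:order}
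Let $\beta\vv<1$ and $\bb\geq0$. Then
\begin{equation}
\EE\big[\langle\Sz_1\Sz_2\rangle^2\big]=\EE[q_N]
\leq\frac{C}{2\lambda\theta(N-1)},
\end{equation}
and $q_N=O(N^{-1}\ln N)$ almost surely.
\end{corollary}

\begin{proof}
The equality holds by permutation symmetry. Differentiating the trace gives
$\partial\ln W_N/\partial g_{ij}=\beta\vv N^{-1/2}\langle\Sz_i\Sz_j\rangle$,
so that $D\ceq|\nabla\ln W_N|^2=2\lambda(N-1)q_N$. By \eqref{W}, the gradient
is also the mean of $x$ under the probability measure
$\rho_g\ceq W_N^{-1}\e^{g\cdot x-|x|^2/2}\,\nu_N$. Hence $D$ is the mean of
$x\cdot y$ under $\rho_g\otimes\rho_g$, and \textsc{Jensen}'s inequality gives
\[
Y\ceq W_N^2\,\e^{(s-1)D}\leq\iint\nu_N(\dd\omega)\,\nu_N(\dd\omega')\,
\e^{g\cdot(x+y)-|x|^2/2-|y|^2/2+(s-1)x\cdot y}.
\]
Averaging over $g$ yields $\EE[Y]\leq M_N(s)\leq K$. Now
$(s-1)D=\ln Y-2\ln W_N$. Taking expectations, we find
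$(s-1)\EE[D]\leq\ln K+2C=(s+1)C$, which is the claimed bound. Almost surely,
$Y\leq N^2$ for all large $N$ by \textsc{Markov}'s inequality and the
\textsc{Borel--Cantelli} lemma. Together with $|\ln W_N|=O(\ln N)$ this gives
$D=O(\ln N)$.
\end{proof}

This completes the proof of \eqref{main}.

\section{Concluding remarks and open problems}

The estimates \eqref{quant} use only two properties of $\pi$: its paths take
the values $\pm1$, and it is invariant under sign reversal. For $\bb=0$ the
paths are constant and $|x|^2/2=\lambda(N-1)$. In this case
Lemmas~\ref{lem:neg} and~\ref{lem:M} alone give the limit of the free energy
found in \cite{ALR}.

Lemma~\ref{lem:neg} controls only negative moments of order less than one.
Heavier tools give more, for example the almost-sure convergence of a single
correlation, which is mentioned in the introduction of \cite{LRRS}. Nothing
above depends on the following argument. \textsc{Chen}'s theorem
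\cite[Thm.\,1]{Ch} says that $p\mapsto p^{-1}\ln\EE[\e^{pF(g)}]$ is convex on
$\R$ whenever $F$ is convex and these moments are finite. Comparing the values
at $-p$, $1$, and $2$ for $F=\ln W$ gives
$\EE[W_N^{-p}]\leq M_N(1)^{p(p+1)/2}=O(1)$ for all $p>0$. Next, put
$V_r\ceq\int\nu_N(\dd\omega)\,x_{12}\,\e^{rg\cdot x-r^2|x|^2/2}$, so that
$V_1=\beta\vv N^{-1/2}W_N\langle\Sz_1\Sz_2\rangle$. The
\textsc{Ornstein--Uhlenbeck} operator with correlation $s^{-1/2}$ maps
$V_{\sqrt s}$ to $V_1$. By \textsc{Nelson}'s theorem \cite{Ne} it is a
contraction from $\mathrm L^2(\PP)$ to $\mathrm L^{1+s}(\PP)$. Therefore
\[
\|V_1\|_{1+s}^2\leq\|V_{\sqrt s}\|_2^2
=\EE\big[x_{12}\,y_{12}\,\e^{s\,x\cdot y}\big]=M_N'(s)/d=O(N^{-2}),
\]
where we used permutation symmetry,
$M_N'(s)\leq M_N(s+\varepsilon)/\varepsilon$, and Lemma~\ref{lem:M} with a
small $\varepsilon>0$. \textsc{H\"older}'s inequality now gives
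$\EE\big[|\langle\Sz_1\Sz_2\rangle|^p\big]=O(N^{-p/2})$ for $2<p<1+s$. This is
summable, so $\langle\Sz_1\Sz_2\rangle\to0$ almost surely.

The condition $\beta\vv<1$ enters only through Lemma~\ref{lem:M}, whose use of
\textsc{Jensen}'s inequality discards the decorrelation of the paths in time.
For $\bb>0$ the quenched and annealed free energies presumably agree in a
larger region. By Lemma~\ref{lem:neg} they agree whenever $\ln M_N(s)=o(N)$
for some fixed $s>1$. We do not know the largest region in which this
condition holds.

\appendix
\section{Derivation of the \textsc{Poisson--Feynman--Kac} formula}\label{app}

For the history of \eqref{pfk} and an operator-valued version see
\cite[App.\,B]{LRRS}. We recall the derivation by series expansion. Write
$-\beta H_N=V+B$ with $B\ceq\beta\bb\sum_i\Sx_i$. The operator $V$ is diagonal
in the joint eigenbasis $\{|\sigma\rangle:\sigma\in\{-1,1\}^N\}$ of the
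$\Sz_i$, with eigenvalues
$V(\sigma)=\beta\vv N^{-1/2}\sum_{i<j}g_{ij}\sigma_i\sigma_j$. The
norm-convergent \textsc{Dyson} series is
\[
\e^{V+B}=\sum_{n\geq0}\int_{0<t_1<\dots<t_n<1}
\e^{(1-t_n)V}B\,\e^{(t_n-t_{n-1})V}\cdots B\,\e^{t_1V}\,\dd t_1\cdots\dd t_n .
\]
Take the diagonal entry at $\sigma$ and expand each factor $B$. Since $\Sx_i$
flips the $i$-th spin, each resulting term describes a path $\omega$ that
starts at $\sigma$ and flips one specified spin at each time $t_k$. The term
vanishes unless every spin flips an even number of times. In that case it
equals
\[
(\beta\bb)^n\exp\Big(\int_0^1V(\omega(t))\,\dd t\Big)
=(\beta\bb)^n\,\e^{g\cdot x(\omega)} .
\]
Now sum over $\sigma$ and sort the flip times by spin. Then $Z_N$ becomes the
integral of $\e^{g\cdot x(\omega)}$ with respect to the $N$-fold product of
the following single-spin measure: sum over the initial sign and over even
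$m\geq0$, and integrate over $m$ ordered flip times with density
$(\beta\bb)^m$. A \textsc{Poisson} process of rate $\beta\bb$ on $[0,1]$ has
density $\e^{-\beta\bb}(\beta\bb)^m$ on ordered $m$-tuples, so this measure is
proportional to $\pi$. Its total mass is
$2\sum_{m\text{ even}}(\beta\bb)^m/m!=2\cosh(\beta\bb)$, which proves
\eqref{pfk}.

\end{document}
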